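\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\allowdisplaybreaks

\title{Wishart Tensors in High Dimensions -- Gaussian Approximation and Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wishart tensor is a normalized sum of $d$ tensor powers $X^{\otimes p}$ of independent random vectors in $\R^n$. Bubeck and Ganguly asked how large $d$ has to be for its off-diagonal part to be close to a Gaussian tensor in total variation. The best sufficient condition known to us is $d\gg n^{2p-1}$, proved for Wasserstein distances. We answer the question for every $p\ge2$ and all vectors with independent, identically distributed log-concave coordinates. The threshold is $n^{3p/2}$ for even $p$. For odd $p$, it is $n^{p}$ if the third moment of the coordinates vanishes and $n^{(3p-1)/2}$ otherwise. Above the threshold, we determine the total variation distance, the Wasserstein distance and the relative entropy up to constants that depend only on $p$. Below it, polynomials of degree three or four separate the two laws, so there is no gap between the statistical and the computational threshold. The proof is a saddle point analysis, in which one estimate relies on a conditionally Gaussian structure like that used by Wiktorsson and by Leonhard and R\"o\ss ler for iterated stochastic integrals.
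\end{abstract}

\section{Introduction}
A long sum of independent products of random variables rarely has a tractable law, and it is common to replace it by a Gaussian vector with the same covariance. If the dimension is large, one needs to know how many summands justify this replacement. We first recall the case of two factors, where the answer is well understood.

The L\'evy areas of a $K$-dimensional Brownian motion over a step of length $h$ have a Fourier expansion whose remainder after $D$ terms is
\begin{equation}\label{Tail}
 \frac{h}{2\pi}\sum_{r>D}\frac1r\Big(U_r\otimes(Z_r-\sqrt2V)-(Z_r-\sqrt2V)\otimes U_r\Big),
\end{equation}
with independent standard Gaussian vectors $U_r,Z_r,V$. Once one factor of each product is fixed, this sum is Gaussian. Wiktorsson \cite{Wik} used this fact to couple \eqref{Tail} with a vector that is Gaussian given $V$, with a total mean-square error of at most
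\begin{equation}\label{WikErr}
 \frac{5h^2}{24\pi^2D^2}\,K^2(K-1).
\end{equation}
Leonhard and R\"o\ss ler \cite{LR} developed the argument for $Q$-Wiener processes, where $K$ grows, and used the trace of $Q$ to control the influence of the dimension. Each off-diagonal entry of \eqref{Tail} has a variance of order $h^2/D$. In these units, \eqref{WikErr} is of order $K^3/D$.

The same cube governs Wishart matrices. Let $X_1,\dots,X_d$ be independent vectors in $\R^n$ whose coordinates are independent with a common standardized law $\mu$. If $\mu$ is Gaussian, the off-diagonal part of $d^{-1/2}\sum_rX_r\otimes X_r$ is asymptotically Gaussian in total variation exactly when $d\gg n^3$. This is due to Bubeck, Ding, Eldan, and R\'acz \cite{BDER} and to Jiang and Li \cite{JL}; see \cite{RR} for the critical window. Bubeck and Ganguly \cite{BG} proved convergence for every log-concave $\mu$ under the condition $d\gg n^3\log^2d$.

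For more than two factors, the corresponding object is the Wishart tensor
\begin{equation}\label{DefT}
 T=\Big(\frac1{\sqrt d}\sum_{r=1}^dX_{rj_1}\cdots X_{rj_p}\Big)_{1\le j_1<\dots<j_p\le n}.
\end{equation}
Finding its threshold in total variation was posed as an open problem in \cite{BG}. Let $G$ be a standard Gaussian vector with the same index set. Nourdin and Zheng \cite{NZ}, for Gaussian $\mu$, and Mikulincer \cite{Mik}, for several wider classes of laws, bounded Wasserstein distances between $T$ and $G$ by
\begin{equation}\label{Old}
 C\sqrt{n^{2p-1}/d}.
\end{equation}
We are not aware of a better sufficient condition than the one given by \eqref{Old}. For a closely related orthogonally invariant model, Kunisky, Moore, and Wein \cite{KMW} showed that tests based on low-degree polynomials stop working at $d\approx n^{3p/2}$ for even $p$ and at $d\approx n^p$ for odd $p$. Their result does not bound the total variation distance, and they viewed the discrepancy with \eqref{Old} as evidence for a statistical-computational gap.

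We determine the threshold for \eqref{DefT}, together with the rate of convergence. Let $m_3$ be the third moment of $\mu$ and set
\begin{equation}\label{DefDelta}
 \delta=\delta(n,d):=
 \begin{cases}
 \sqrt{n^{3p/2}/d}, & p\text{ even},\\[2pt]
 |m_3|\sqrt{n^{(3p-1)/2}/d}+n^p/d, & p\text{ odd}.
 \end{cases}
\end{equation}
For every log-concave $\mu$, all $n\ge2p$ and all $d\ge1$, we prove
\begin{equation}\label{Main}
 c\min\{1,\delta\}\le\TV(T,G)\le C\delta
\end{equation}
with constants that depend only on $p$; see Theorem~\ref{Conv} and Theorem~\ref{Lower}. For example, Gaussian tensors of order three need $d\gg n^3$ summands, whereas \eqref{Old} asks for $d\gg n^5$. For $p=2$, the result removes the logarithm from the condition in \cite{BG}.

As in \cite{Wik,LR}, one step consists of fixing all factors but one and controlling the resulting conditional covariance. We apply it to the Fourier transform of a single summand, where it gives a decay estimate that is free of the dimension and survives a change of measure, see Theorem~\ref{Decay}. Without the change of measure, decay estimates of this kind are known from Kosov \cite{Kos} and from Glazer and Mikulincer \cite{GM}. The differencing step in our proof goes back to Weyl and, in probability, to G\"otze \cite{Goe}. The remaining frequencies are treated by the saddle point method \cite{Dan}. General versions of this method in dimension $N$ require $d\gg N^2$, see \cite{Kat}, which would be weaker than \eqref{Old}. We reach $d\gg N$ by averaging over the point at which the density is evaluated. The error term then becomes a holomorphic function of a complex Gaussian vector, and its size can be computed.

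\section{Gaussian Approximation of Wishart Tensors}
Let $p\ge2$, $n\ge2p$ and $d\ge1$ be integers. The letters $c,C$ denote positive constants that depend only on $p$ and may change from line to line. The probability measure $\mu$ on $\R$ is subject to two conditions:
\begin{itemize}
\item[(A1)] $\mu$ has mean $0$ and variance $1$,
\item[(A2)] $\mu$ has a log-concave density.
\end{itemize}
Put $N=\binom np$ and index the coordinates of $\R^N$ by the subsets $S\subset\{1,\dots,n\}$ with $p$ elements. Define $Y\colon\R^n\to\R^N$ by $Y_S(x)=\prod_{j\in S}x_j$. If $X$ has law $\mu^{\otimes n}$, then $Y=Y(X)$ is centered with identity covariance, and $T=d^{-1/2}\sum_{r=1}^dY(X_r)$.

We write $\gamma$ for the law of $G$ and $\varphi$ for its density. The symbol $|\cdot|$ is the Euclidean norm, $\|\cdot\|_q$ is the $L^q$-norm of a random variable, and $z\cdot z'=\sum_Sz_Sz'_S$ is bilinear, also for complex vectors. The Wasserstein distances $W_1\le W_2$ refer to $|\cdot|$ without normalization, and $\Ent(T|G)$ is the relative entropy of the law of $T$ with respect to $\gamma$. Two properties of \eqref{DefDelta} will be used repeatedly:
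\begin{equation}\label{DeltaProp}
 \frac1d\le\frac{n^p}{d}\le\delta\quad\text{if }\delta\le1,
 \qquad\quad
 \delta(n,d)\le\Big(\frac n{n'}\Big)^p\delta(n',d)\quad\text{if }n'\le n.
\end{equation}

\subsection{The Conditionally Gaussian Structure}
Suppose for a moment that $\mu$ is Gaussian, and fix the first $k-1$ coordinates of all $X_r$. The entries of $T$ with largest index $k$ are then jointly Gaussian. Their covariance matrix has $\binom{k-1}{p-1}^2$ entries, each fluctuating at the scale $d^{-1/2}$. A coupling as in \cite{Wik,LR} pays for all these fluctuations, and summing their squares over $k$ leads back to the quantity $n^{2p-1}/d$ in \eqref{Old}.

We therefore use the conditioning only to show that $T$ has no structure at high frequencies. For this purpose, a lower bound on the trace of the conditional covariance is enough, and the dimension drops out.

\begin{thm}[Fourier Decay]\label{Decay}
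There are $a,b>0$, depending only on $p$, with the following properties.
\begin{itemize}
\item[(i)] Let $X$ have independent coordinates whose laws, which may differ, satisfy (A1) and (A2). For every $\xi\in\R^N$ and every real polynomial $P_0$ of degree less than $p$,
\[
 \big|\E\big[e^{\ii(\xi\cdot Y(X)+P_0(X))}\big]\big|\le(1+|\xi|^2)^{-a}.
\]
\item[(ii)] Let $X$ have law $\mu^{\otimes n}$, where $\mu$ satisfies (A1) and (A2). For every bounded Lipschitz function $w\colon\R^n\to\R$ and all $|\xi|\ge1$,
\[
 \big|\E\big[w(X)e^{\ii\xi\cdot Y(X)}\big]\big|\le C\big(\|w(X)\|_2+\|\nabla w(X)\|_2\big)|\xi|^{-b}.
\]
\end{itemize}
\end{thm}
\begin{proof}
See Section~\ref{Sec:Decay}.
\end{proof}

\subsection{Upper Bounds}
The vector $Y$ need not have exponential moments, so we first truncate $X$. Let $M(z)$, $z\in\C^N$, be the Laplace transform of one truncated summand of $T$, and put $R(z)=d\log M(z)-z\cdot z/2$. To compute the density $q$ of the truncated sum at a point $t$, we tilt by $t$ and invert the Fourier transform. Formally, this gives
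\[
 \frac{q(t)}{\varphi(t)}=\int e^{R(t+\ii\lambda)}\,\gamma(\mathrm d\lambda).
\]
Theorem~\ref{Decay} allows us to discard the large values of $\lambda$. If $t$ has law $\gamma$ as well, then $t+\ii\lambda$ is a complex Gaussian vector. The norms of the homogeneous parts of $M$ are then given by the moments of $Y\cdot Y'$, where $Y'$ is an independent copy of $Y$. The third and the fourth of these moments produce the terms in \eqref{DefDelta}. Making this argument rigorous yields the following description of the law of $T$.

\begin{thm}[Decomposition of the Law]\label{Decomp}
There is $\delta_0\in(0,1)$, depending only on $p$, such that the following holds under (A1) and (A2) whenever $\delta\le\delta_0$. The law of $T$ equals $(1-\eta)L\gamma+\eta\tau$, where $L$ is a probability density with respect to $\gamma$, $\tau$ is a probability measure, $\eta\in[0,1/2]$, and
\[
 \|L-1\|_{L^2(\gamma)}\le C\delta,\qquad \eta\le C_kd^{-k}\quad\text{for all }k\in\mathbb N.
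\]
The constants $C_k$ depend only on $k$ and $p$.
\end{thm}
\begin{proof}
See Section~\ref{Sec:Decomp}.
\end{proof}

The exceptional part $\eta\tau$ is too small to affect any of the distances that we consider.

\begin{thm}[Rate of Convergence]\label{Conv}
Assume (A1), (A2) and $\delta\le\delta_0$. Then
\[
 \Ent(T|G)\le C\delta^2\qquad\text{and}\qquad\TV(T,G)+W_2(T,G)\le C\delta.
\]
\end{thm}
\begin{proof}
See Section~\ref{Sec:Conv}.
\end{proof}

Since $\TV\le1$, the upper bound in \eqref{Main} follows for all values of $\delta$.

\subsection{Lower Bounds}\label{Sec:Tests}
To distinguish $T$ from $G$, we use products of $k$ entries in which no index occurs only once. Statistics of this type appear in \cite{BDER,KMW}. For every set $V\subset\{1,\dots,n\}$ with $v$ elements, we choose distinct $p$-element sets $S_1(V),\dots,S_k(V)$ with union $V$, according to one of three patterns.
\begin{itemize}
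\item[(a)] For even $p$, let $k=3$ and $v=3p/2$. Split $V$ into three parts of size $p/2$ and take their pairwise unions.
\item[(b)] For odd $p$, let $k=3$ and $v=(3p-1)/2$. Split $V$ into one index and three parts of size $(p-1)/2$. Add that index to each pairwise union of the parts.
\item[(c)] For any $p$, let $k=4$ and $v=2p$. Split $V$ into parts of sizes $1,p-1,1,p-1$, arranged in a cycle, and take the unions of neighbouring parts.
\end{itemize}
The moment $m=\E[Y_{S_1(V)}\cdots Y_{S_k(V)}]$ equals $1$ in (a) and (c), and $m_3$ in (b). The polynomial
\begin{equation}\label{DefF}
 F(t)=\binom nv^{-1/2}\sum_{|V|=v}t_{S_1(V)}\cdots t_{S_k(V)}
\end{equation}
has mean $0$ and variance $1$ under $\gamma$. The $Y_S$ are centered and uncorrelated, and $k\le4$. Hence, only the terms in which all $k$ factors come from the same $X_r$ contribute to $\E[F(T)]$, and
\begin{equation}\label{MeanF}
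 \E[F(T)]=m\binom nv^{1/2}d^{1-k/2}.
\end{equation}
For at least one pattern, the modulus of \eqref{MeanF} is at least $c\delta$.

\begin{thm}[Optimality]\label{Lower}
Assume (A1) and (A2). Then
\[
 \min\{\TV(T,G),W_1(T,G)\}\ge c\min\{1,\delta\}.
\]
If $\delta\ge1$, then also $\TV(T,G)\ge1-2\exp(-c\delta^{1/p})$.
\end{thm}
\begin{proof}
See Section~\ref{Sec:Lower}.
\end{proof}

\begin{cor}\label{Threshold}
Fix $p\ge2$ and a law $\mu$ satisfying (A1) and (A2), and let
\[
 \alpha=\begin{cases}
 3p/2,&p\text{ even},\\
 (3p-1)/2,&p\text{ odd and }m_3\ne0,\\
 p,&p\text{ odd and }m_3=0.
 \end{cases}
\]
Along any sequence of pairs $(n,d)$, each of $\TV(T,G)$, $W_1(T,G)$, $W_2(T,G)$ and $\Ent(T|G)$ tends to zero if and only if $d/n^\alpha\to\infty$. If $d/n^\alpha\to0$, then $\TV(T,G)\to1$.
\end{cor}
\begin{proof}
We have $\delta\to0$ if and only if $d/n^\alpha\to\infty$, and $d/n^\alpha\to0$ implies $\delta\to\infty$. Now apply Theorem~\ref{Conv}, Theorem~\ref{Lower} and Pinsker's inequality.
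\end{proof}

\begin{remark}
The test behind the last bound in Theorem~\ref{Lower} adds Gaussian noise, evaluates \eqref{DefF} on disjoint blocks of indices, clips the values and averages them. It runs in polynomial time. Thus, for the model \eqref{DefT}, efficient tests and arbitrary tests have the same threshold.
\end{remark}

In summary, a small total variation error $\theta$ requires a number of summands of order $n^{3p/2}\theta^{-2}$ for even $p$, and of order $m_3^2n^{(3p-1)/2}\theta^{-2}+n^p\theta^{-1}$ for odd $p$. These numbers are also sufficient. We do not identify the limit of $\TV(T,G)$ when $\delta$ tends to a positive constant.

\section{Proofs}
The following known facts are used below.
\begin{itemize}
\item[(F1)] A density satisfying (A1) and (A2) is bounded by $1$, see \cite{LV}.
\item[(F2)] If $X$ has independent log-concave coordinates with variances at most $\sigma^2$, then $\Var f(X)\le12\sigma^2\E|\nabla f(X)|^2$, by \cite{Bob} and tensorization. For $\sigma=1$ and $1$-Lipschitz $f$, this implies $\E\exp(c|f(X)-\E f(X)|)\le C$, see \cite{BGL}.
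\item[(F3)] If $X$ is a log-concave vector and $P$ is a polynomial of degree at most $k$, then $\|P(X)\|_q\le C_{k,q}\|P(X)\|_2$ in every dimension, see \cite{CW}. For Gaussian $X$ and $q\ge2$, one can take $C_{k,q}=(q-1)^{k/2}$ by hypercontractivity, see \cite{BGL}.
\item[(F4)] A standard Gaussian measure conditioned on an open convex set, say $\nu$, satisfies the logarithmic Sobolev inequality with the Gaussian constant, see \cite{BL}. Consequently, by \cite{BoG},
\[
 \int e^{f-\int f\dd\nu}\dd\nu\le\int e^{|\nabla f|^2}\dd\nu
\]
for Lipschitz $f$, and $\nu(f-\int f\dd\nu\ge s)\le e^{-s^2/2}$ for $1$-Lipschitz $f$ and $s\ge0$.
\end{itemize}

\subsection{Fourier Decay}\label{Sec:Decay}
\begin{proof}[Proof of Theorem~\ref{Decay}]
(i) Let $\psi$ be the characteristic function of a law satisfying (A1) and (A2), and let $s\neq0$. The density is unimodal and bounded by $1$, so $|\psi(s)|\le2/|s|$. The difference $V$ of two independent samples has a density bounded by $1$, and $\Prob(|V|\le2)\ge1/2$. For a small absolute constant $c_0$, the set of $x\in[-2,2]$ with $\operatorname{dist}(sx,2\pi\mathbb Z)\le c_0\min\{|s|,1\}$ has length at most $1/4$. Hence $1-|\psi(s)|^2=\E[1-\cos sV]\ge c\min\{s^2,1\}$. The two bounds together give
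\begin{equation}\label{Psi}
 |\psi(s)|^2\le(1+c_1s^2)^{-1}
\end{equation}
with an absolute constant $c_1>0$.

Next, we separate the factors. If each index is assigned independently to one of $p$ blocks, uniformly at random, then a given set $S$ meets all blocks with probability $p!/p^p$. We can therefore fix a partition for which the sets meeting all blocks satisfy $\sum\xi_S^2\ge c|\xi|^2$. Write $X=(U_1,\dots,U_p)$ accordingly, let $(U_1',\dots,U_p')$ be an independent copy, and put $V_k=U_k-U_k'$ and $P=\xi\cdot Y+P_0$. Let $\Delta_k$ take the difference of the values of a function at $U_k$ and at $U_k'$. Applying the Cauchy--Schwarz inequality once for each block, we get
\begin{equation}\label{Weyl}
 \big|\E e^{\ii P(X)}\big|^{2^p}\le\E e^{\ii\Delta_1\cdots\Delta_pP}=\E e^{\ii B(V_1,\dots,V_p)}.
\end{equation}
The differences remove every monomial that misses a block, and in particular all of $P_0$. Thus $B$ is a $p$-linear form whose coefficient vector satisfies $|B|^2\ge c|\xi|^2$.

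Let $G_k$ be standard Gaussian vectors and $E_k$ standard exponential variables, all independent. By \eqref{Psi}, for every vector $u$,
\[
 \E e^{\ii u\cdot V_k}\le\prod_j(1+c_1u_j^2)^{-1}\le(1+c_1|u|^2)^{-1}=\E e^{\ii\sqrt{2c_1E_k}\,u\cdot G_k}.
\]
Conditioning on the other arguments of $B$, we may thus replace $V_k$ by $\sqrt{2c_1E_k}\,G_k$, for one $k$ after the other, without decreasing the right-hand side of \eqref{Weyl}. Given all variables except $G_p$, the resulting form is Gaussian. With $\sigma^2=\prod_k(2c_1E_k)$, we obtain
\[
 \big|\E e^{\ii P(X)}\big|^{2^p}\le\E\exp\Big(-\frac{\sigma^2}2\,\big|B(G_1,\dots,G_{p-1},\cdot)\big|^2\Big).
\]
For a matrix $A$ with Frobenius norm $\|A\|_F$ and a scalar standard Gaussian variable $g$,
\[
 \E e^{-|AG_k|^2}=\det(I+2A^TA)^{-1/2}\le\big(1+2\operatorname{tr}A^TA\big)^{-1/2}=\E e^{-\|A\|_F^2g^2}.
\]
The coefficient vector of $B(G_1,\dots,G_k,\cdot)$ depends linearly on $G_k$, through a matrix with Frobenius norm $|B(G_1,\dots,G_{k-1},\cdot)|$. We apply the last estimate conditionally for $k=p-1,\dots,1$ and find
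\[
 \big|\E e^{\ii P(X)}\big|^{2^p}\le\E e^{-c|\xi|^2\Theta},\qquad\Theta=E_1\cdots E_p\,g_1^2\cdots g_{p-1}^2,
\]
with independent factors. The law of $\Theta>0$ depends only on $p$, and $\E\Theta^{-1/4}<\infty$. The right-hand side is therefore at most $1-c\min\{|\xi|^2,1\}$, and also at most $C|\xi|^{-1/2}$. This proves (i) for sufficiently small $a$.

(ii) Put $\ell=|\xi|^{-1/(4p)}\le1$ and divide $\R$ into cells $[k\ell,(k+1)\ell)$, $k\in\mathbb Z$. Let $\mathcal F$ be the $\sigma$-algebra that records the cell of each coordinate of $X$. Given $\mathcal F$, the coordinates are independent and log-concave, with variances $\sigma_j^2\le\ell^2$. By (F2), we have $\|w-\E[w|\mathcal F]\|_2\le\sqrt{12}\,\ell\|\nabla w\|_2$, and so
\begin{equation}\label{Cells}
 \big|\E[we^{\ii\xi\cdot Y}]\big|\le\sqrt{12}\,\ell\,\|\nabla w\|_2+\|w\|_2\,\big\|\E[e^{\ii\xi\cdot Y}|\mathcal F]\big\|_2.
\end{equation}
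We standardize the coordinates conditionally on $\mathcal F$. This multiplies $\xi_S$ by $\prod_{j\in S}\sigma_j$ and creates terms of lower degree. By (i),
\begin{equation}\label{CondDecay}
 \big|\E[e^{\ii\xi\cdot Y}|\mathcal F]\big|\le\Big(1+\sum_S\xi_S^2\prod_{j\in S}\sigma_j^2\Big)^{-a}.
\end{equation}
Call a cell light if its $\mu$-measure is less than $\ell^2$. At most $2\ell^{-3/2}+2$ cells meet $[-\ell^{-1/2},\ell^{-1/2}]$, and the complement of this interval has measure at most $\ell$. Hence, the light cells have total measure at most $5\sqrt\ell$. On any other cell, the conditional density is at most $\ell^{-2}$ by (F1), so the conditional variance is at least $\ell^4/12$.

By Markov's inequality, outside an event of probability at most $10p\sqrt\ell$, the sets $S$ containing a coordinate in a light cell carry at most half of $|\xi|^2$. The sum in \eqref{CondDecay} is then at least $\frac12(\ell^4/12)^p|\xi|^2=c|\xi|$. Thus
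\[
 \big\|\E[e^{\ii\xi\cdot Y}|\mathcal F]\big\|_2^2\le10p\sqrt\ell+(1+c|\xi|)^{-2a},
\]
and (ii) follows from \eqref{Cells}.
\end{proof}

\subsection{Decomposition of the Law}\label{Sec:Decomp}
\begin{proof}[Proof of Theorem~\ref{Decomp}]
We use three small parameters, which depend only on $p$ and are chosen in this order: $\kappa\le1/2$, then $\varepsilon\le\min\{\kappa^2/4,9^{-p},a\}$, and finally $\delta_0\le\varepsilon$. In this proof, $c$ and $C$ do not depend on these parameters. By \eqref{DeltaProp}, we have $N\le n^p\le\varepsilon d$ and $d\ge1/\delta_0$.

A quantity is called \emph{negligible} if it is $O(d^{-k})$ for every $k$, with constants depending only on $k,p,\kappa,\varepsilon$. It stays negligible when multiplied by a power of $N$. By decreasing $\delta_0$, we can make it smaller than any fixed negative power of $d$.

\medskip\noindent
\emph{Step 1: Truncation and tilting.}
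Let $\rho=(\varepsilon d)^{1/(2p)}\ge\sqrt n$ and $\chi(x)=\min\{1,(3-|x|/\rho)_+\}$. By (F2), the probability $\Prob(\chi(X)\ne1)\le Ce^{-c\rho}$ is negligible. Let $\bar X$ have density $\chi/\E\chi(X)$ with respect to $\mu^{\otimes n}$, put $\bar Y=Y(\bar X)$, and let $\bar T$ be the sum of $d$ independent copies of $\bar Y/\sqrt d$. Since $|Y(x)|\le|x|^p$, we have
\begin{equation}\label{Bounded}
 |\bar Y|^2\le9^p\varepsilon d\le d.
\end{equation}

For $z\in\C^N$, let $B_z$ be the symmetric $p$-linear form on $\R^n$ with $B_z(x,\dots,x)=z\cdot Y(x)$. Let $\|z\|_*$ be the supremum of $|B_z(u_1,\dots,u_p)|$ over real unit vectors. For such vectors, $B_G(u_1,\dots,u_p)$ is a centered Gaussian variable with variance at most $1$. The unit sphere has a $1/(2p)$-net with at most $(1+4p)^n$ points, and $\|G\|_*$ is at most twice the maximum over this net. For a suitable constant $A=A(p)$, it follows that
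\[
 \Prob(\|G\|_*\ge A\rho/2)\le2(1+4p)^{np}e^{-A^2\rho^2/32}\le2e^{-\rho^2}.
\]
Define the bounded, open, convex sets
\begin{gather*}
 \cD_0=\{z\in\C^N:|z|<2\sqrt{\varepsilon d},\ \|z\|_*<A\rho\},\qquad\cT=\cD_0\cap\R^N,\\
 \cD=\{t+\ii\lambda:t\in\cT,\ \lambda\in\R^N,\ |\lambda|<\kappa\sqrt d\}.
\end{gather*}
Then $\cD_0\subset\cD$, because $\|\operatorname{Re}z\|_*\le\|z\|_*$ and $2\sqrt\varepsilon\le\kappa$. Let $Z=G+\ii G'$ with an independent copy $G'$ of $G$. Since $\E|Z|\le\sqrt{2\varepsilon d}$, the preceding estimate and Gaussian concentration show that $\Prob(Z\notin\cD_0)$ is negligible.

For $t\in\cT$, put $w_t(x)=\chi(x)e^{t\cdot Y(x)/\sqrt d}/\E\chi(X)$. We claim that
\begin{equation}\label{Tilt}
 \|w_t(X)-1\|_2\le C\sqrt\varepsilon,\qquad\|\nabla w_t(X)\|_2\le C.
\end{equation}
Let $\Pi$ be the nearest point projection onto the ball of radius $3\rho$, and let $f(x)=t\cdot Y(\Pi x)/\sqrt d$. Then $w_t=\chi e^f/\E\chi(X)$, and the Lipschitz constant of $f$ is at most $pA\rho(3\rho)^{p-1}/\sqrt d\le C\sqrt\varepsilon$. Moreover, $\E(t\cdot Y)^2\le4\varepsilon d$, so $|f(X)|\le4\sqrt\varepsilon$ with probability at least $3/4-\Prob(|X|>3\rho)\ge1/2$. Together with $\Var f(X)\le C\varepsilon$, this gives $|\E f(X)|\le C\sqrt\varepsilon$. Now (F2) implies $\E\exp(c|f(X)|/\sqrt\varepsilon)\le C$. For small $\varepsilon$, we conclude that $\|e^{f(X)}-1\|_2\le C\sqrt\varepsilon$. As $\chi$ is $1$-Lipschitz and $\Prob(\chi(X)\ne1)$ is negligible, \eqref{Tilt} follows.

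\medskip\noindent
\emph{Step 2: The error term and its second derivatives.}
The function $M(z)=\E e^{z\cdot\bar Y/\sqrt d}$ is entire. For $z=t+\ii\lambda\in\cD$, we have $M(z)=\E W$ with $W=w_t(X)e^{\ii\lambda\cdot Y/\sqrt d}$. By \eqref{Tilt},
\[
 \|W-1\|_2\le C\sqrt\varepsilon+|\lambda|/\sqrt d\le C\kappa.
\]
For small $\kappa$, we thus have $|M-1|\le C\kappa\le1/2$ on $\cD$. With the principal logarithm,
\[
 R(z)=d\log M(z)-\tfrac12\,z\cdot z
\]
is holomorphic on $\cD$, and $R(0)=0$. For unit vectors $u,u'\in\C^N$,
\[
 \partial_u\partial_{u'}R=\frac{\E[W(u\cdot Y)(u'\cdot Y)]}{M}-\frac{\E[W\,u\cdot Y]\,\E[W\,u'\cdot Y]}{M^2}-u\cdot u'.
\]
The right-hand side vanishes if $W$ and $M$ are replaced by $1$. By (F3), $\|u\cdot Y\|_4\le C$, so the Cauchy--Schwarz inequality gives $|\partial_u\partial_{u'}R|\le C\kappa$. Since $\cD$ is convex, we can fix $\kappa$ so small that the complex gradient satisfies
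\begin{equation}\label{Hess}
 |\nabla R(z)-\nabla R(z')|\le\tfrac1{10}|z-z'|,\qquad z,z'\in\cD.
\end{equation}

\medskip\noindent
\emph{Step 3: High frequencies.}
Let $t\in\cT$ and $|\xi|\ge\kappa$. Theorem~\ref{Decay}\,(i) and \eqref{Tilt} give
\[
 \big|M(t+\ii\sqrt d\,\xi)\big|\le(1+\kappa^2)^{-a}+C\sqrt\varepsilon\le(1+\kappa^2)^{-a/2}
\]
if $\varepsilon$ is small. For $|\xi|\ge1$, Theorem~\ref{Decay}\,(ii) and \eqref{Tilt} bound the same quantity by $C|\xi|^{-b}$. Hence, there is $\beta>0$, depending on $p$ and $\kappa$ but not on $\varepsilon$, such that
\[
 \big|M(t+\ii\sqrt d\,\xi)\big|\le(2+|\xi|)^{-\beta}\qquad\text{for all }|\xi|\ge\kappa.
\]
For small $\varepsilon$, we have $\beta d/2\ge N+1$. The volume of the unit ball in $\R^N$ is at most $(2\pi e/N)^{N/2}$. In polar coordinates, we obtain
\begin{align}
 (2\pi)^{-N/2}\int_{|\lambda|\ge\kappa\sqrt d}|M(t+\ii\lambda)|^d\dd\lambda
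 &\le\Big(\frac d{2\pi}\Big)^{N/2}2^{-\beta d/2}\int_{\R^N}(2+|\xi|)^{-N-1}\dd\xi\nonumber\\
 &\le N\Big(\frac{ed}N\Big)^{N/2}2^{-\beta d/2}\le e^{-\beta d/8}.\label{High}
\end{align}
The last inequality uses $N\le\varepsilon d$ and holds as soon as $\varepsilon+\frac\varepsilon2\log(e/\varepsilon)\le\beta/8$. This fixes $\varepsilon$.

The measure $e^{t\cdot y}\,\Prob(\bar T\in\mathrm dy)$ has the Fourier transform $\lambda\mapsto M(t+\ii\lambda)^d$, which is integrable by \eqref{High}. The case $t=0$ shows that $\bar T$ has a continuous density $q$. For general $t\in\cT$, inversion at the point $y=t$ gives
\[
 e^{|t|^2}q(t)=(2\pi)^{-N}\int_{\R^N}M(t+\ii\lambda)^de^{-\ii\lambda\cdot t}\dd\lambda.
\]
On $\cD$, the integrand equals $\exp(R(t+\ii\lambda)+|t|^2/2-|\lambda|^2/2)$. Define
\[
 L_0(t)=\int\one_{\cD}(t+\ii\lambda)\,e^{R(t+\ii\lambda)}\,\gamma(\mathrm d\lambda),\qquad t\in\R^N.
\]
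From \eqref{High}, we conclude that
\begin{equation}\label{Ratio}
 \big|\one_{\cT}\,q/\varphi-L_0\big|\le e^{-\beta d/8}\qquad\text{on }\R^N.
\end{equation}

\medskip\noindent
\emph{Step 4: Moments of the error term.}
From here on, norms of functions on $\C^N$ refer to the law of $Z$. Write $M=1+\sum_{k\ge1}M_k$ with $M_k(z)=\E(z\cdot\bar Y)^k/(k!\,d^{k/2})$. For $y,y'\in\R^N$, Wick's formula gives $\E[(Z\cdot y)^k\,\overline{(Z\cdot y')^k}]=k!\,(2y\cdot y')^k$. With an independent copy $\bar Y'$ of $\bar Y$, we therefore have
\begin{equation}\label{Overlap}
 \|M_k\|_2^2=\frac{2^k}{k!\,d^k}\,\E(\bar Y\cdot\bar Y')^k,\qquad\|\nabla M_k\|_2^2=\frac k2\,\|M_k\|_2^2.
\end{equation}
By the Cauchy--Schwarz inequality and (F3), the truncation changes the mixed moments of $Y$ up to order three by negligible amounts. In particular, $M_1$ and $M_2-z\cdot z/(2d)$ have negligible coefficients.

For $k=3$, we use
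\[
 \E(Y\cdot Y')^3=\sum_{S_1,S_2,S_3}\big(\E[Y_{S_1}Y_{S_2}Y_{S_3}]\big)^2.
\]
A term vanishes unless every index of $S_1\cup S_2\cup S_3$ lies in at least two of the sets. If this is the case and exactly $j$ indices lie in all three, then the term equals $m_3^{2j}$ and the union has $(3p-j)/2$ elements. Thus $j$ has the parity of $p$. Since $|m_3|\le C$ by (F3), the sum is at most $Cn^{3p/2}$ for even $p$, and at most $Cm_3^2n^{(3p-1)/2}$ for odd $p$. In both cases it is at most $Cd\delta^2$, and hence $\|M_3\|_2\le C\delta/d$.

For $k\ge4$, note that $\E(Y\cdot Y')^2=N$. By (F3), it follows that $\E(\bar Y\cdot\bar Y')^4\le C\,\E(Y\cdot Y')^4\le CN^2$. With \eqref{Bounded}, \eqref{Overlap} and \eqref{DeltaProp}, we get
\[
 \|M_k\|_2^2\le C\,\frac{2^k}{k!}\,\frac{N^2}{d^4}\le C\,\frac{2^k}{k!}\,\frac{\delta^2}{d^2}.
\]
Put $H=M-1-z\cdot z/(2d)$. We sum over $k$, using \eqref{Overlap} for the gradients and the Gaussian case of (F3) for the $L^8$-norms. Since also $\|Z\cdot Z\|_2^2=8N$, the result is
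\begin{equation}\label{Hbound}
 \|H\|_8+\|\nabla H\|_2\le C\,\frac\delta d,\qquad\|M-1\|_8\le C\,\frac{\sqrt N}d.
\end{equation}
On $\cD$, we have $|M-1|\le1/2$ and $|z|\le\sqrt d$, as well as
\[
 |R|\le d|H|+d|M-1|^2,\qquad\nabla R=\frac{d\,\nabla H-(M-1)z}M.
\]
Therefore, \eqref{Hbound} and \eqref{DeltaProp} yield
\begin{equation}\label{Rbound}
 \|\one_{\cD}R\|_4\le C\delta+C\frac Nd\le C\delta,\qquad
 \|\one_{\cD}\nabla R\|_2\le C\delta+C\sqrt{\frac Nd}\le C.
\end{equation}

\medskip\noindent
\emph{Step 5: Exponential integrability.}
Let $\nu$ be the law of $Z$ conditioned on $\cD$, regarded as a convex subset of $\R^{2N}$. By the Cauchy--Riemann equations, the real gradient of $\operatorname{Re}R$ has norm $|\nabla R|$. The function $|\nabla R|$ is $\frac1{10}$-Lipschitz by \eqref{Hess}, and its $\nu$-mean is at most $C$ by \eqref{Rbound}. The tail bound in (F4) gives $\int e^{16|\nabla R|^2}\dd\nu\le C$. The first inequality in (F4), applied to $4\operatorname{Re}R$, and \eqref{Rbound} now imply
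\begin{equation}\label{Exp}
 \|\one_{\cD}e^R\|_4\le C.
\end{equation}
We combine $|e^R-1|\le|R|(1+|e^R|)$ with Jensen's inequality, H\"older's inequality, \eqref{Rbound} and \eqref{Exp} to obtain
\begin{equation}\label{Lzero}
 \|L_0-1\|_{L^2(\gamma)}\le\|\one_{\cD}(e^R-1)\|_2+\Prob(Z\notin\cD)^{1/2}\le C\delta.
\end{equation}

\medskip\noindent
\emph{Step 6: The exceptional mass.}
The set $\cD_0$ is stable under multiplication by complex numbers of modulus at most $1$, and the law of $Z$ is invariant under multiplication by those of modulus $1$. The mean value property of $\zeta\mapsto e^{R(\zeta z)}$ on the unit disc gives $\E[\one_{\cD_0}(Z)e^{R(Z)}]=\Prob(Z\in\cD_0)$. By \eqref{Exp}, the contribution of $\cD\setminus\cD_0$ to $\int L_0\dd\gamma$ is negligible. Thus $\int L_0\dd\gamma-1$ is negligible and, by \eqref{Ratio}, so is $\Prob(\bar T\notin\cT)$. Set
\[
 L=\frac{\one_{\cT}\,q}{\Prob(\bar T\in\cT)\,\varphi},\qquad1-\eta=\big(\E\chi(X)\big)^d\,\Prob(\bar T\in\cT).
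\]
Then $\eta$ is negligible, and $\|L-1\|_{L^2(\gamma)}\le C\delta$ by \eqref{Ratio} and \eqref{Lzero}. Since $\chi\le1$, the law of $T$ dominates $(\E\chi(X))^d$ times the law of $\bar T$, and hence it dominates $(1-\eta)L\gamma$. The difference is a nonnegative measure of mass $\eta$, which we write as $\eta\tau$.
\end{proof}

\subsection{Rate of Convergence}\label{Sec:Conv}
\begin{proof}[Proof of Theorem~\ref{Conv}]
We have $N\le\varepsilon d\le ad$ and $(1+|\xi|^2)^N\ge\prod_S(1+\xi_S^2)$. By Theorem~\ref{Decay}\,(i) and Fourier inversion, $T$ has a density bounded by
\[
 (2\pi)^{-N}d^{N/2}\int_{\R^N}(1+|\xi|^2)^{-ad}\dd\xi\le d^{N/2}.
\]
Consider the decomposition in Theorem~\ref{Decomp}. If $\eta>0$, the density of $\tau$ is at most $d^{N/2}/\eta$. Moreover, $\eta\int|t|^2\dd\tau\le(\eta\,\E|T|^4)^{1/2}\le CN\sqrt\eta$ by (F3). Therefore,
\[
 \eta\Ent(\tau|\gamma)\le\eta\log\frac1\eta+\frac{\eta N}2\log(2\pi d)+CN\sqrt\eta\le\frac C{d^2}\le C\delta^2.
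\]
By convexity of the relative entropy and $\log L\le L-1$,
\[
 \Ent(T|G)\le\int L\log L\dd\gamma+C\delta^2\le\|L-1\|_{L^2(\gamma)}^2+C\delta^2\le C\delta^2.
\]
The remaining assertions follow from Pinsker's inequality $2\TV(T,G)^2\le\Ent(T|G)$ and from Talagrand's inequality $W_2(T,G)^2\le2\Ent(T|G)$, see \cite{Tal}.
\end{proof}

\subsection{Optimality}\label{Sec:Lower}
\begin{proof}[Proof of Theorem~\ref{Lower}]
For $F$ as in \eqref{DefF} and $\Lambda>0$, put $F_\Lambda=\max\{-\Lambda,\min\{F,\Lambda\}\}$, so that $|F-F_\Lambda|\le F^2/\Lambda$. The operator
\[
 \mathcal Uf(t)=\E f\big((t+G')/\sqrt2\big)
\]
is a contraction on $L^2(\gamma)$. As $F$ is multilinear and homogeneous, $\mathcal UF=2^{-k/2}F$. Our test function is $g=\mathcal UF_\Lambda$. It satisfies $|g|\le\Lambda$, and Gaussian integration by parts gives $|\nabla g|\le\Lambda$. With $\Gamma=|\E g(T)-\E g(G)|$, we thus have
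\begin{equation}\label{Dual}
 \TV(T,G)\ge\frac\Gamma{2\Lambda},\qquad W_1(T,G)\ge\frac\Gamma\Lambda.
\end{equation}

First, let $\delta\le\delta_1$, where $\delta_1\le\delta_0$ is a small constant depending only on $p$. By \eqref{MeanF}, we can choose a pattern with $|\E F(T)|\ge c\delta$. By (F3) and \eqref{DeltaProp}, $\E F(T)^2\le C\binom nv\le Cd^2$. In the decomposition of Theorem~\ref{Decomp}, the term $\eta\int|F|\dd\tau\le(\eta\,\E F(T)^2)^{1/2}$ is therefore negligible. For small $\delta_1$, it follows that $|\int F(L-1)\dd\gamma|\ge c\delta$. Further, (F3) gives $\|g-\mathcal UF\|_{L^2(\gamma)}\le\|F\|_{L^4(\gamma)}^2/\Lambda\le81/\Lambda$. Consequently,
\[
 \Gamma\ge\Big|\int g\,(L-1)\dd\gamma\Big|-2\Lambda\eta\ge c\delta-\frac{C\delta}\Lambda-2\Lambda\eta.
\]
We choose $\Lambda$ large and then $\delta_1$ small, both depending only on $p$. This yields $\Gamma\ge c\delta$, and \eqref{Dual} proves the assertion for $\delta\le\delta_1$.

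Now let $\delta>\delta_1$. We claim that there is $n_0\in\{2p,\dots,n\}$ with $\delta(n_0,d)\le C$ such that, for the tensor with $n_0$ indices, some test function $g$ with $\Lambda\le C$ satisfies $\Gamma\ge c$. There are two cases.
\begin{itemize}
\item If $\delta(2p,d)\le\delta_1$, let $n_0$ be the largest integer with $\delta(n_0,d)\le\delta_1$. Then $\delta(n_0,d)\ge2^{-p}\delta_1$ by \eqref{DeltaProp}, and the first part applies.
\item If $\delta(2p,d)>\delta_1$, then $d\le C$. Take $n_0=2p$ and pattern (c). Here $F$ is a single monomial with $\E F(T)=1/d$. By (F3), the second moments of $F(G)$ and $F((T+G')/\sqrt2)$ are at most $C$. Hence $\Gamma\ge1/(4d)-C/\Lambda\ge c$ for a large constant $\Lambda$.
\end{itemize}
Restricting $T$ and $G$ to the subsets of $\{1,\dots,n_0\}$, we obtain $\min\{\TV(T,G),W_1(T,G)\}\ge c$ from \eqref{Dual}.

Finally, select $J=\lfloor n/n_0\rfloor$ disjoint blocks of $n_0$ indices. By \eqref{DeltaProp}, $J\ge n/(2n_0)\ge c\delta^{1/p}$. The restrictions of $T$ to these blocks are independent and identically distributed, and so are those of $G$. Consider the average of $g$ over the blocks. Its means under the two laws differ by at least $c$. By Hoeffding's inequality, under either law it falls on the wrong side of the midpoint of these means with probability at most $e^{-cJ}$. Therefore, $\TV(T,G)\ge1-2e^{-cJ}\ge1-2\exp(-c\delta^{1/p})$.
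\end{proof}

\end{document}
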